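\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\hsd}{\widehat{\mathrm{sd}}}
\newcommand{\msup}{\mathrm{max}^*}
\newcommand{\minsup}{\mathrm{min}^*}
\newcommand{\cone}{\triangleright}
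\newcommand{\heading}[1]{\bigskip\begin{center}\Large\bfseries #1\end{center}%
  \addcontentsline{toc}{part}{#1}}

\title{A Short Proof of the Localization Theorem\\ for Quasicategories of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carranza, Kapulkin, and Lindsey that the marked Ex-functor takes a marked quasicategory with a calculus of fractions to its localization.
Horns are filled by means of a deformation retraction, and the universal property comes from one explicit homotopy.
The second argument applies to every marked simplicial set.

\smallskip\noindent
2020 Mathematics Subject Classification: 18N55, 18N60, 55U10.
\end{abstract}

\tableofcontents

\section*{Introduction}

Inverting a class of morphisms $W$ in a category usually produces zigzags of unbounded length.
Gabriel and Zisman \cite{GZ} found conditions on $W$, known as \emph{calculus of left fractions}, under which every zigzag reduces to a cospan $x \to y' \leftarrow y$ whose backward arrow lies in $W$.

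Carranza, Kapulkin, and Lindsey \cite{CKL} extended this theory to quasicategories.
Their conditions are lifting properties against inclusions of punctured cubes into cubes, and their category of fractions is a variant $\Ex_+(\C,W)$ of Kan's construction $\Ex \C$.
An $n$-simplex of $\Ex_+(\C,W)$ is a diagram in $\C$, indexed by the non-empty subsets of $[n]$, which takes an inclusion $A \subseteq B$ to an element of $W$ whenever $\max A = \max B$.
The subject of this paper is their main theorem \cite[Thms.~7.5 and 9.6]{CKL}.

\begin{theorem*}[cf.\ Corollary~\ref{main}]
Let $(\C,W)$ be a marked quasicategory satisfying calculus of left fractions.
Then $\Ex_+(\C,W)$ is a quasicategory, and $\msup \colon \C \to \Ex_+(\C,W)$ exhibits it as the localization of $\C$ at $W$.
\end{theorem*}

We prove the two assertions independently.
For the first, filling a horn $\Lambda^n_k$ amounts to finding a suitably marked cocone on its subdivision.
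Calculus of fractions gives a cocone on the subsets containing $k$, and the deformation $A \mapsto A \cup \{k\}$ spreads it to the others.
The second assertion turns out to need no hypotheses at all.

\begin{theorem*}[cf.\ Theorem~\ref{loc}]
For any marked simplicial set $(X,W)$ and any quasicategory $\D$, restriction along $\msup \colon X \to \Ex_+(X,W)$ is an equivalence from $\Fun(\Ex_+(X,W),\D)$ to the quasicategory of maps $X \to \D$ inverting $W$.
\end{theorem*}

To see why, put $Y = \Ex_+(X,W)$.
The subdivision $\Sd Y$ maps to $X$ by the counit, and to $Y$ by the last vertex map, which is a localization.
So a map out of $X$ inverting $W$ can be pulled back to $\Sd Y$ and then descended to $Y$.
This process is inverse to restriction because the last vertex map is naturally equivalent to the composite $\Sd Y \to X \to Y$.
The natural equivalence is obtained by taking unions of subsets.

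\medskip\noindent\textbf{Relation to earlier work.}
In \cite{CKL}, horns are filled using a theory of simple inner horn decompositions.
The universal property is first proved for a quasicategory marked at its equivalences, by a bisimplicial argument that uses the marked model structure and a diagonal lemma for the Joyal model structure.
The general case is then deduced by comparing two maps into a twice-iterated $\Ex_+$.
None of these tools appears below, and we do not assume that localizations exist.

Several of our ingredients are borrowed.
The first and last steps in the proof of Theorem~\ref{qcat} are those of \cite[\S 7]{CKL}, and the preorder $\hsd[n]$ is taken from \cite[\S 11]{CKL}, where it serves another purpose.
Lemma~\ref{subdivision} is known \cite[Tags 02ME and 01NG]{Kerodon}; it is a variant of a theorem of Joyal \cite[Thm.~1.3]{Stevenson}, and we include its standard proof.
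The argument of Section~\ref{sec:loc} is a relative of the proof in \cite[Tag 00Z2]{Kerodon} of Kan's theorem that $X \to \Ex X$ is a weak homotopy equivalence \cite{Kan}.
In particular, our homotopy is a transposed form of the classical one between the two maps $\Ex X \to \Ex \Ex X$; see \cite[Tag 00Z8]{Kerodon} and \cite[Lem.~9.3]{CKL}.
Union-preserving maps between subdivided simplices also appear in Moss's proof of Kan's theorem \cite{Moss}.

The later results of \cite{CKL}, on mapping spaces and finite colimits, are not revisited here.
Arakawa and Cnossen \cite{AC} have recently given another proof of the mapping space formula, by way of hammock localization.

\medskip\noindent\textbf{Comments on conventions.}
Our definitions are those of \cite{CKL}, but we rely on none of the results of that paper.
In particular, $W$ is only assumed to be weakly closed under composition; it need not contain the equivalences or be invariant under homotopy.
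The theorems are stated for both left and right fractions, and proved for left fractions.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:qcat} lists the textbook facts that we use, and Section~\ref{sec:marked} contains the definitions.
We fill inner horns in Section~\ref{sec:horns} and establish the universal property in Section~\ref{sec:loc}.

\heading{Preliminaries}

\section{Quasicategories} \label{sec:qcat}

We identify preorders with their nerves.
We write $E^1$ for the preorder with two isomorphic elements $0$ and $1$, $K^\cone$ for the cone $K \ast \Delta^0$, and $\Fun(K,\D)$ for the simplicial set of maps from $K$ to $\D$.
The symbol $\simeq$ between functors denotes natural equivalence.
An \emph{isofibration} is an inner fibration between quasicategories along which equivalences can be lifted; these are the fibrations between fibrant objects in the Joyal model structure.

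Besides the basic vocabulary of quasicategories, we need four facts.
\begin{itemize}
\item[(F1)] For any inclusion $M \subseteq K$, the inclusion $(M \times \Delta^1) \cup (K \times \{1\}) \subseteq K \times \Delta^1$ is right anodyne \cite[dual of Cor.~2.1.2.7]{HTT}.
\item[(F2)] If $M \subseteq K$ is right anodyne, then $K \cup M^\cone \subseteq K^\cone$ is inner anodyne \cite[Lem.~2.1.2.3]{HTT}.
(For $\Lambda^m_i \subseteq \Delta^m$ with $0 < i \leq m$, the latter inclusion is $\Lambda^{m+1}_i \subseteq \Delta^{m+1}$.)
\item[(F3)] If $\D$ is a quasicategory, then so is $\Fun(K,\D)$, and a morphism in it is invertible exactly when all its components are.
For $M \subseteq K$, the restriction $\Fun(K,\D) \to \Fun(M,\D)$ is an isofibration \cite[\S\S 3.5--3.6]{Cisinski}.
\item[(F4)] A levelwise equivalence between diagrams of quasicategories induces an equivalence on limits in the case of products, of pullbacks along isofibrations, and of towers of isofibrations.
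This holds for fibrant objects in any model category \cite[\S 15.10]{Hirschhorn}.
\end{itemize}

\section{Marked simplicial sets and calculus of fractions} \label{sec:marked}

In a \emph{marked simplicial set} $(X,W)$, the set $W$ of marked edges of $X$ is required only to contain the degenerate ones.
A \emph{marked map} is a simplicial map preserving marked edges.
Colimits are formed on underlying simplicial sets, the marked edges being the images of marked edges.
For a quasicategory $\D$, let
\[ \Fun_+((X,W),\D) \subseteq \Fun(X,\D) \]
be the full subcategory of maps taking $W$ to equivalences.
It is closed under equivalence of objects.

\begin{definition}
A simplicial map $X \to Y$ is a \emph{localization at $W$} if, for every quasicategory $\D$, precomposition with it defines an equivalence $\Fun(Y,\D) \to \Fun_+((X,W),\D)$.
\end{definition}

We do not require $Y$ to be a quasicategory.
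When it is one, the map inverts $W$ (take $\D = Y$), and we recover the usual notion.

Let $\sd[n]$ be the poset of non-empty subsets of $[n]$.
We obtain $\sd_+[n]$ by marking $A \subseteq B$ when $\max A = \max B$, and we give every simplicial subset of $\sd[n]$ the induced marking.
For $0 \leq k \leq n$, put
\[ L^n_k = \{ A \in \sd[n] \mid k \in A,\ A \neq [n] \}. \]
Adding the element $[n]$ gives the cone $(L^n_k)^\cone \subseteq \sd[n]$, which is denoted ${}^*\!L^n_k$ in \cite{CKL}.

\begin{definition}[{\cite[Def.~4.4]{CKL}}] \label{clf}
A marked quasicategory $(\C,W)$ satisfies \emph{calculus of left fractions} (CLF) if
\begin{enumerate}
\item[(a)] $W$ is \emph{weakly closed under composition}: every horn $\Lambda^2_1 \to \C$ with both edges in $W$ has a filler whose third edge is in $W$; and
\item[(b)] for $n \geq 2$ and $0 < k \leq n$, every marked map $L^n_k \to (\C,W)$ extends to a marked map $(L^n_k)^\cone \to (\C,W)$.
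\end{enumerate}
It satisfies \emph{calculus of right fractions} (CRF) if $(\C^\op,W)$ satisfies CLF.
\end{definition}

A monotone map $\theta \colon [m] \to [n]$ acts on subsets by direct image.
Since $\max \theta(A) = \theta(\max A)$, this makes $\sd_+$ a cosimplicial marked simplicial set.

\begin{definition}
The simplicial set $\Ex_+(X,W)$ has as its $n$-simplices the marked maps $\sd_+[n] \to (X,W)$.
The left adjoint of $\Ex_+$ is given by
\[ \Sd_+ K = \operatorname*{colim}_{\sigma \colon \Delta^n \to K} \sd_+[n]. \]
\end{definition}

The underlying simplicial set of $\Sd_+ K$ is the barycentric subdivision $\Sd K$.
For a subcomplex $K \subseteq \Delta^n$, it is the subposet of $\sd[n]$ formed by the faces of $K$, with the induced marking.
We write $\iota_\sigma \colon \sd[n] \to \Sd K$ for the structure maps of the colimit.
For an $n$-simplex $y$ of $\Ex_+(X,W)$, we write $f_y \colon \sd_+[n] \to (X,W)$ for the corresponding marked map.

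There are three natural maps to consider:
\begin{align*}
&\text{the last vertex map} & \lambda_K &\colon \Sd K \to K, & \lambda_K \circ \iota_\sigma &= \sigma \circ \max; \\
&\text{the comparison map} & j = \msup &\colon X \to \Ex_+(X,W), & f_{j(\sigma)} &= \sigma \circ \max; \\
&\text{the counit} & \varepsilon &\colon \Sd_+ \Ex_+(X,W) \to (X,W), & \varepsilon \circ \iota_y &= f_y.
\end{align*}
Evaluating on each $\iota_\sigma$, we see that
\begin{equation} \label{triangle}
\varepsilon \circ \Sd j = \lambda_X .
\end{equation}

For right fractions, one uses $\Ex_+^\op(X,W) = \Ex_+(X^\op,W)^\op$ and the map $\minsup \colon X \to \Ex_+^\op(X,W)$ opposite to $\msup$.
Reversing the order of $[n]$ identifies these, and our definition of CRF, with the versions written in terms of minima in \cite{CKL}.

\heading{The quasicategory of fractions}

\section{Inner horns in marked Ex} \label{sec:horns}

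This section contains the first half of the main theorem, and the only use of calculus of fractions.

\begin{theorem} \label{qcat}
Let $(\C,W)$ be a marked quasicategory.
\begin{enumerate}
\item Under CLF, the simplicial set $\Ex_+(\C,W)$ is a quasicategory.
\item Under CRF, the simplicial set $\Ex_+^\op(\C,W)$ is a quasicategory.
\end{enumerate}
\end{theorem}

We will extend cocones by means of the following familiar observation.

\begin{lemma} \label{deformation}
Let $M \subseteq K$, and suppose that $h \colon K \times \Delta^1 \to K$ is the identity on $K \times \{0\}$ and carries $(M \times \Delta^1) \cup (K \times \{1\})$ into $M$.
Then $K \cup M^\cone \subseteq K^\cone$ is inner anodyne.
\end{lemma}

\begin{proof}
Both rows of the diagram
\[ \begin{tikzcd}
M \ar[r, "{(-,0)}"] \ar[d, hook] & (M \times \Delta^1) \cup (K \times \{1\}) \ar[r, "h"] \ar[d, hook] & M \ar[d, hook] \\
K \ar[r, "{(-,0)}"] & K \times \Delta^1 \ar[r, "h"] & K
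\end{tikzcd} \]
compose to identities.
Hence $M \subseteq K$ is right anodyne by (F1), and (F2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qcat}]
Passing to opposites reduces (2) to (1).
Fix $0 < k < n$ and abbreviate $A^+ = A \cup \{k\}$.
Put $L = L^n_k$ and
\[ H = \Sd_+ \Lambda^n_k = \{ A \in \sd[n] \mid A^+ \neq [n] \}, \]
so that $L \subseteq H$.
We regard $[n]$ as the cone point of $H^\cone \subseteq \sd[n]$.
By adjunction, we must extend a given marked map $f \colon H \to (\C,W)$ over $\sd_+[n]$.
We do so along the inclusions
\[ H \ \subseteq\ H \cup L^\cone \ \subseteq\ H \cup M^\cone \ \subseteq\ H^\cone \ \subseteq\ \sd[n], \]
where $M \subseteq H$ is the union of $L$ and the edges $A \subset A^+$ for all $A \in H$ with $n \in A$ and $k \notin A$.

\emph{Step 1.}
Definition~\ref{clf}(b) extends $f|_L$ to a marked map on $L^\cone$.
Since $H \cap L^\cone = L$, this extends $f$ over $H \cup L^\cone$.

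\emph{Step 2.}
For each added edge $A \subset A^+$ of $M$, the complex $H \cup M^\cone$ has two new non-degenerate simplices: the triangle $A \subset A^+ \subset [n]$ and its long edge.
The other two edges of the triangle lie in $H \cup L^\cone$, and they are marked because $n \in A$.
By Definition~\ref{clf}(a), we can extend $f$ over each triangle so that the long edge goes to $W$.

\emph{Step 3.}
Define a monotone map $h \colon H \times \Delta^1 \to H$ by $h(A,0) = A$ and $h(A,1) = A^+$.
It carries $H \times \{1\}$ and $L \times \Delta^1$ into $L$, and it carries $e \times \Delta^1$ into $e$ for each added edge $e = (A \subset A^+)$.
By Lemma~\ref{deformation}, $f$ extends over $H^\cone$.
Any such extension is a marked map.
Indeed, the non-degenerate marked edges of $H^\cone$ outside $H$ are the edges $A \subset [n]$ with $n \in A$, and these already lie in $M^\cone$.

\emph{Step 4.}
The only element of $\sd[n]$ missing from $H^\cone$ is $[n] \setminus \{k\}$.
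Sending it to $[n]$ defines a monotone retraction $\sd[n] \to H^\cone$, which preserves maxima because $k < n$.
Composing this retraction with $f$ gives the required marked map.
\end{proof}

\begin{example}
For $n = 2$ and $k = 1$, the map $f$ is a pair of fractions, indexed by
\[ \{0\} \longrightarrow \{0,1\} \overset{\sim}{\longleftarrow} \{1\} \longrightarrow \{1,2\} \overset{\sim}{\longleftarrow} \{2\}. \]
Step 1 completes the middle span to a square, Step 2 composes the denominators, Step 3 composes the numerators, and Step 4 reads off the resulting fraction.
This is the composition law of Gabriel and Zisman.
\end{example}

\begin{remark}
Condition (b) is also necessary for $\Ex_+(X,W)$ to be a quasicategory.
We do not need this, but the argument of \cite[Props.~4.6 and 7.6]{CKL} is brief enough to recall.
For $0 < k < n$, the marked map $A \mapsto A^+$ exhibits $L^n_k \subseteq (L^n_k)^\cone$ as a retract of $\Sd_+ \Lambda^n_k \subseteq \sd_+[n]$.
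The inclusion $L^n_n \subseteq (L^n_n)^\cone$ is in turn a retract of $L^{n+1}_n \subseteq (L^{n+1}_n)^\cone$.
The section is $A \mapsto A \cup \{n+1\}$, and the retraction sends $B$ to $B \setminus \{n+1\}$ if $n+1 \in B$, and to $\{n\}$ otherwise.
\end{remark}

\section{The universal property of marked Ex} \label{sec:loc}

We turn to the second half of the main theorem, which holds for arbitrary marked simplicial sets.

\begin{theorem} \label{loc}
Let $(X,W)$ be a marked simplicial set.
\begin{enumerate}
\item The map $\msup \colon X \to \Ex_+(X,W)$ is a localization at $W$.
\item The map $\minsup \colon X \to \Ex_+^\op(X,W)$ is a localization at $W$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas.
The first is a standard property of subdivision.

\begin{lemma} \label{subdivision}
For every simplicial set $K$ and quasicategory $\D$, the functor
\[ \lambda_K^* \colon \Fun(K,\D) \to \Fun_+(\Sd_+ K,\D) \]
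is an equivalence.
\end{lemma}

\begin{proof}
The functor is well defined, since $\lambda_K$ takes marked edges to degenerate ones.
For $K = \Delta^n$, the map $\lambda_K = \max$ has the section $s(i) = \{0,\dots,i\}$, so $s^* \lambda_K^* = \id$.
The marked inclusions $A \subseteq s(\max A)$ induce a natural transformation $\id \Rightarrow \lambda_K^* s^*$ of endofunctors of $\Fun_+(\sd_+[n],\D)$, which is invertible by (F3).
This settles the case of a simplex.

As functors of $K$, both sides take colimits to limits.
They also take $\partial\Delta^n \subseteq \Delta^n$ to an isofibration.
This follows from (F3), using on the right that $\Fun_+ \subseteq \Fun$ is full and closed under equivalence of objects.
An $n$-dimensional $K$ is a pushout of a coproduct of inclusions $\partial\Delta^n \subseteq \Delta^n$ along a map to $\sk_{n-1} K$.
So (F4) and induction on $n$, starting from $K = \varnothing$, prove the lemma for finite-dimensional $K$.
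For general $K$, apply (F4) to the towers of isofibrations indexed by the skeleta of $K$.
\end{proof}

From now on, fix $(X,W)$ and write $Y = \Ex_+(X,W)$.

\begin{lemma} \label{homotopy}
\leavevmode
\begin{enumerate}
\item For each $w \in W$, the edge $j(w) \colon \Delta^1 \to Y$ extends to $E^1$.
\item There is a map $\Sd Y \times E^1 \to Y$ restricting to $\lambda_Y$ at $0$ and to $j \circ \varepsilon$ at $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hsd[n]$ be the set of non-empty subsets of $[n]$, with the preorder in which $A \preceq B$ means $\max A \leq \max B$.
It contains $\sd[n]$, and subsets with the same maximum are isomorphic in it.
An $m$-simplex $B = (B_0 \preceq \dots \preceq B_m)$ of $\hsd[n]$ determines a monotone map
\[ u_B \colon \sd[m] \to \sd[n], \qquad u_B(S) = \bigcup_{i \in S} B_i . \]
This is a marked map, because $\max u_B(S) = \max B_{\max S}$ depends only on $\max S$.
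For $y \in Y_n$, we may therefore define
\[ \hat y \colon \hsd[n] \to Y \qquad \text{by} \qquad f_{\hat y(B)} = f_y \circ u_B . \]
The map $\hat y$ is simplicial, since $u_{B\varphi}(S) = u_B(\varphi(S))$ for every $\varphi \colon [l] \to [m]$.
It has three properties.
\begin{itemize}
\item[(i)] For $\theta \colon [n'] \to [n]$, we have $\widehat{y\theta} = \hat y \circ \hsd(\theta)$, since direct images commute with unions.
\item[(ii)] The composite of $\hat y$ with the map $[n] \to \hsd[n]$, $i \mapsto \{i\}$, is $y \colon \Delta^n \to Y$.
Indeed, if $B_i = \{\theta(i)\}$ for all $i$, then $u_B(S) = \theta(S)$, so $\hat y(B) = y\theta$.
\item[(iii)] The restriction of $\hat y$ to $\sd[n]$ is $j \circ f_y$.
Indeed, if $B_0 \subseteq \dots \subseteq B_m$, then $u_B(S) = B_{\max S}$, so $\hat y(B) = j(f_y(B))$.
\end{itemize}

For (1), given $w \colon a \to b$ in $W$, let $y \in Y_1$ be the fraction $b \xrightarrow{\id} b \xleftarrow{w} a$.
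By (iii), $j(w)$ is the image under $\hat y$ of the edge $\{1\} \preceq \{0,1\}$.
That edge is an isomorphism of $\hsd[1]$, so it extends to $E^1$.

For (2), consider the maps of preorders
\[ g_n \colon \sd[n] \times E^1 \to \hsd[n], \qquad g_n(A,0) = \{\max A\}, \quad g_n(A,1) = A . \]
They are natural in $[n]$.
By (i), the maps $\hat y \circ g_n$, indexed by all simplices $y \colon \Delta^n \to Y$, are compatible with simplicial operators, so they glue to a map $\Sd Y \times E^1 \to Y$.
At $0$, the map $\hat y \circ g_n$ is $y \circ \max = \lambda_Y \circ \iota_y$, by (ii).
At $1$, it is $j \circ f_y = j \circ \varepsilon \circ \iota_y$, by (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loc}]
Again it suffices to treat (1).
Let $\D$ be a quasicategory.
By Lemma~\ref{homotopy}(1), every map $Y \to \D$ inverts the edges $j(w)$ for $w \in W$.
As $\varepsilon$ is a marked map, we obtain functors
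\[ \Fun(Y,\D) \xrightarrow{\ j^*\ } \Fun_+((X,W),\D) \xrightarrow{\ \varepsilon^*\ } \Fun_+(\Sd_+ Y,\D), \]
and Lemma~\ref{homotopy}(2) gives $\varepsilon^* j^* \simeq \lambda_Y^*$.
By Lemma~\ref{subdivision}, $\lambda_Y^*$ has an inverse $\mu$ up to natural equivalence.
We claim that $r = \mu\, \varepsilon^*$ is inverse to $j^*$.

In one direction, $r j^* = \mu\, \varepsilon^* j^* \simeq \mu\, \lambda_Y^* \simeq \id$.
In the other, naturality of $\lambda$ and equation \eqref{triangle} give
\[ \lambda_X^*\, j^* r \;=\; (\Sd j)^* \lambda_Y^*\, r \;\simeq\; (\Sd j)^* \varepsilon^* \;=\; \lambda_X^* \]
as functors $\Fun_+((X,W),\D) \to \Fun_+(\Sd_+ X,\D)$.
By Lemma~\ref{subdivision}, $\lambda_X^*$ is an equivalence on $\Fun(X,\D)$, so $j^* r$ is naturally equivalent to the inclusion of $\Fun_+((X,W),\D)$ into $\Fun(X,\D)$.
This subcategory is full, and therefore $j^* r \simeq \id$.
\end{proof}

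Theorems~\ref{qcat} and~\ref{loc} together give the theorem of Carranza, Kapulkin, and Lindsey.

\begin{corollary} \label{main}
Let $(\C,W)$ be a marked quasicategory.
\begin{enumerate}
\item Under CLF, $\Ex_+(\C,W)$ is a quasicategory, and $\msup \colon \C \to \Ex_+(\C,W)$ exhibits it as the localization of $\C$ at $W$.
\item Under CRF, $\Ex_+^\op(\C,W)$ is a quasicategory, and $\minsup \colon \C \to \Ex_+^\op(\C,W)$ exhibits it as the localization of $\C$ at $W$. \qed
\end{enumerate}
\end{corollary}

\begin{remark}
If every edge of $X$ is marked, then $\Ex_+(X,W) = \Ex X$.
Letting $\D$ range over Kan complexes in Theorem~\ref{loc} then shows that $X \to \Ex X$ is a weak homotopy equivalence.
Thus Kan's theorem is a special case of the result, and is not used in its proof.
\end{remark}

\begin{thebibliography}{CKL23}

\bibitem[AC26]{AC}
K.~Arakawa and B.~Cnossen, \emph{Hammock localization via Segal animae}, arXiv:2608.19870, 2026.

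\bibitem[Cis19]{Cisinski}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Studies in Advanced Mathematics 180, Cambridge University Press, 2019.

\bibitem[CKL23]{CKL}
D.~Carranza, K.~Kapulkin, and Z.~Lindsey, \emph{Calculus of fractions for quasicategories}, arXiv:2306.02218, 2023.

\bibitem[GZ67]{GZ}
P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Ergebnisse der Mathematik und ihrer Grenzgebiete 35, Springer, 1967.

\bibitem[Hir03]{Hirschhorn}
P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Mathematical Surveys and Monographs 99, American Mathematical Society, 2003.

\bibitem[Kan57]{Kan}
D.~M.~Kan, \emph{On c.s.s.\ complexes}, Amer.\ J.\ Math.\ \textbf{79} (1957), 449--476.

\bibitem[Ker]{Kerodon}
J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

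\bibitem[Mos15]{Moss}
S.~Moss, \emph{Another approach to the Kan--Quillen model structure}, arXiv:1506.04887, 2015.

\bibitem[Ste15]{Stevenson}
D.~Stevenson, \emph{Covariant model structures and simplicial localization}, arXiv:1512.04815, 2015.

\end{thebibliography}

\end{document}
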